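\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ad{\operatorname{ad}}
\newcommand\tr{\operatorname{tr}}
\newcommand\spa{\operatorname{span}}
\newcommand\rad{\operatorname{rad}}
\newcommand\sll{\operatorname{sl}}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\fI{\mathfrak I}
\newcommand\fJ{\mathfrak J}
\newcommand\fa{\mathfrak a}
\newcommand\fd{\mathfrak d}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fs{\mathfrak s}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\ep{\epsilon}

\begin{document}

\title[Classification of locally affine Lie algebras]{A short proof of the classification of locally affine Lie algebras}
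\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morita and Yoshii classified the tame locally extended affine Lie algebras of nullity $1$. We give a short proof of their theorem, valid in all types and ranks. The center of the core is found by complete reducibility, the core by a diagonal subalgebra argument, and the rest of the algebra by duality. The proof needs no Lie tori, presentations or universal coverings, and no classification of derivations.
\end{abstract}

\maketitle

The base field $F$ is an arbitrary field of characteristic $0$. Index sets may have any cardinality.

\section{Introduction}

Locally affine Lie algebras are the infinite-rank relatives of affine Kac--Moody algebras. To define them, take a Lie algebra $\cL$, a subalgebra $\cH$ and a symmetric invariant bilinear form $\cB$, and assume:
\begin{itemize}
\item[(A1)] $\cL$ is the direct sum of its $\cH$-weight spaces $\cL_\xi$ $(\xi\in\cH^*)$, and $\cL_0=\cH$;
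\item[(A2)] the radical of $\cB$ is zero.
\end{itemize}
Let $R=\{\xi\mid\cL_\xi\ne0\}$ be the set of {\bf roots}. The form pairs $\cL_\xi$ nondegenerately with $\cL_{-\xi}$, and $\cB(h,[x,y])=\xi(h)\cB(x,y)$ for $h\in\cH$, $x\in\cL_\xi$, $y\in\cL_{-\xi}$. Hence each root $\xi$ equals $\cB(t_\xi,\cdot)$ for a unique $t_\xi\in\cH$, and
\begin{equation}\label{basic}
[x,y]=\cB(x,y)\,t_\xi\qquad(x\in\cL_\xi,\ y\in\cL_{-\xi}).
\end{equation}
Extend $\xi\mapsto t_\xi$ linearly to $V=\spa_\Q R$ and put $(\xi,\eta)=\cB(t_\xi,t_\eta)$. Write $R^0$ for the set of isotropic roots and $R^\times=R\setminus R^0$. Then $\cL$ is a {\bf locally extended affine Lie algebra} ({\bf LEALA}) if moreover
\begin{itemize}
\item[(A3)] the elements of $\cL_\alpha$ act locally nilpotently on $\cL$ whenever $\alpha\in R^\times$;
\item[(A4)] $R^\times$ is nonempty and is not a union of two nonempty orthogonal subsets.
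\end{itemize}
The spaces $\cL_\alpha$ $(\alpha\in R^\times)$ generate the {\bf core} $\cK$. A {\bf locally affine Lie algebra} ({\bf LALA}) is a LEALA that is {\bf tame}, meaning that $\cK$ contains its centralizer, and has {\bf nullity $1$}, meaning that $R^0$ generates an infinite cyclic group $\Z\delta$.

Here is the basic example. For an infinite set $\fI$, let $\sll_\fI(F)$ consist of the traceless $\fI\times\fI$ matrices with finitely many nonzero entries. Let $T_\fI$ consist of all diagonal matrices, let $\iota$ be the identity matrix, and put
\begin{equation}\label{defA}
\cA_\fI=(\sll_\fI(F)+T_\fI)/F\iota .
\end{equation}
After the trace form has been extended to a suitable form $\psi$, the usual affinization gives a LALA
$$\cL^{max}_\psi=(\cA_\fI\otimes F[t^{\pm1}])\oplus Fc\oplus Fd .$$
For each diagonal $p$, it contains the LALA
$$\cL(p)=(\sll_\fI(F)\otimes F[t^{\pm1}])\oplus Fc\oplus F(d+p).$$
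This is type $\mathrm A^{(1)}_\fI$. Section~\ref{sec:models} describes all seven types of infinite rank. We shall prove the main theorem of Morita and Yoshii \cite[Thm~1.3, Ex.~6.3]{MY2}.

\begin{theorem}\label{main}
Up to isomorphism, the LALAs are exactly
\begin{itemize}
\item[(1)] the affine Kac--Moody algebras over $F$, and
\item[(2)] the homogeneous subalgebras $\cL$ with $\cL(p)\subset\cL\subset\cL^{max}_\psi$, for one of the seven types of infinite rank, some $\psi$ and some $p$.
\end{itemize}
The isomorphism can be chosen to respect $\cH$, and to respect $\cB$ up to a scalar.
\end{theorem}

The finite-rank case over $\mathbb C$ goes back to \cite{ABGP}. The proof in \cite{MY2} first classifies locally Lie $1$-tori, by means of the Gabber--Kac theorem, a direct limit of isomorphisms as in \cite{NS}, and universal coverings of loop algebras. It then computes the diagonal derivations of locally loop algebras, starting from \cite{N1}. This is done separately for untwisted and twisted types, with a further extension argument in odd degree. Neeb \cite{N2} independently identified the cores and classified the algebras that are minimal in his sense. He exhausts them by affine Kac--Moody algebras, again using the Gabber--Kac theorem.

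Our proof has three steps.
\begin{itemize}
\item[(a)] The center of $\cK$ is $Ft_\delta$. The main observation is that finitely many root reflections always generate a finite group of operators on $\cL_{m\delta}$ when $m\ne0$.
\item[(b)] If two LALAs have the same root system, then a subalgebra generated diagonally in the sum of their cores is the graph of an isometric isomorphism.
\item[(c)] By (a), an element of $\cL_\xi$ is determined modulo $Ft_\delta$ by the functional that it induces on $\cK_{-\xi}$. In $\cL^{max}_\psi$ every functional occurs. This gives the embedding of $\cL$, and invariance of the forms makes it a homomorphism.
\end{itemize}
Beyond textbook material, we quote only the basic properties of the roots of a LEALA \cite{MY1} and the list of locally affine root systems \cite{Y}. Both are inputs to \cite{MY2} as well. No result proved in \cite{MY2} or \cite{N2} is used.

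Several of the devices are borrowed. The diagonal subalgebra comes from the proof of the isomorphism theorem for semisimple Lie algebras in \cite[\S14.2]{H}. We have no simple roots in infinite rank, so we add one generator at a time and choose a new positive system at each step. Adapting the positive system to a given weight is familiar from representation theory (see the introduction of \cite{N2}). Our generating roots form a reflectable base in the sense of \cite{Y,AYY}. The finiteness argument in (a) is that of Dietzmann's lemma in group theory, and (a) takes the place of the description of universal coverings of loop algebras, which goes back to Garland \cite{G}. Graded duals also appear in Neher's construction of extended affine Lie algebras \cite{Ne}.

Section~\ref{sec:roots} deals with roots and Section~\ref{sec:models} with the examples. Steps (a), (b) and (c) occupy Sections~\ref{sec:center}, \ref{sec:cores} and \ref{sec:final}.

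\section{Root systems of LALAs}\label{sec:roots}

Let $\cL$ be a LALA. For $\alpha\in R^\times$, put $\langle\xi,\alpha\rangle=2(\xi,\alpha)/(\alpha,\alpha)$ and $s_\alpha\xi=\xi-\langle\xi,\alpha\rangle\alpha$. By \eqref{basic} there is an $\sll_2$-triple $(e,h,f)$ with $e\in\cL_\alpha$ and $f\in\cL_{-\alpha}$. By (A3), $\cL$ is a sum of finite-dimensional modules for this triple, and the automorphism
$$n_\alpha=\exp(\ad e)\exp(-\ad f)\exp(\ad e)$$
maps $\cL_\xi$ onto $\cL_{s_\alpha\xi}$. Our first quoted result holds for every LEALA.

\begin{theorem}[{\cite[Lem.~2.1, Thm~3.10]{MY1}}]\label{kac}
After $\cB$ is multiplied by a nonzero scalar, the form on $V$ is rational and positive semidefinite. For $\alpha\in R^\times$ and $\xi\in R$, we have $\dim\cL_\alpha=1$, $2\alpha\notin R$ and $\langle\xi,\alpha\rangle\in\Z$. The string $R\cap(\xi+\Z\alpha)$ is finite, unbroken and stable under $s_\alpha$.
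\end{theorem}

We always scale $\cB$ in this way. Then $R^0\subset\rad V$, so the generators of $\cK$ span a space stable under $\ad\cL_\xi$ for $\xi\in R^0$. Thus $\cK$ is an ideal. It is perfect because $\cL_\alpha=[t_\alpha,\cL_\alpha]$. Consequently $\cB([x,\cK],\cL)=0$ if and only if $\cB(x,\cK)=0$. By tameness,
\begin{equation}\label{tame}
\cK^\perp\ \text{is the centralizer of $\cK$, and}\quad \cK^\perp\subset\cK .
\end{equation}
Let $Q$ be the group generated by $R^\times$, and put $\cK_\xi=\cK\cap\cL_\xi$ and $c=t_\delta$.

\begin{lemma}\label{lattice}
We have $R\subset Q$ and $Q\cap\rad V=\Z\delta$. The map $\xi\mapsto t_\xi$ induces an isomorphism $F\otimes_\Q V\to\cK_0$, and $\cK^\perp\cap\cH=Fc$.
\end{lemma}

\begin{proof}
The weights of $\cK$ lie in $Q$. If $\xi\notin Q$, then $\cL_\xi\subset\cK^\perp\subset\cK$, so $\cL_\xi=0$.

Let $\gamma=\alpha_1+\dots+\alpha_n\in\rad V$ with $\alpha_i\in R^\times$ and $n\geq1$. Since $(\alpha_1,\gamma)=0$, some $(\alpha_1,\alpha_j)$ is negative, so $\alpha_1+\alpha_j\in R$. If this root is anisotropic, merge the two terms. Otherwise it lies in $\Z\delta$, and we delete them. Induction on $n$ gives $\gamma\in\Z\delta$.

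Hence $\rad V=\Q\delta$, and the radical of $F\otimes_\Q V$ is $F\otimes\delta$. The map to $\cK_0$ is onto by \eqref{basic} and $\cK=[\cK,\cK]$. It preserves the forms and does not kill $\delta$, so it is injective. The last claim now follows from \eqref{tame}.
\end{proof}

So $R^\times$ is a {\bf reduced locally affine root system}. This means an irreducible spanning set of anisotropic vectors in a positive semidefinite rational space, which is stable under its reflections, has integral $\langle\alpha,\beta\rangle$, contains no pair $\alpha,2\alpha$, and generates a group meeting the radical in an infinite cyclic group $\Z\delta$. Our second quoted result lists these systems.

\begin{theorem}[\cite{Y}; for finite rank see also \cite{Ma}]\label{list}
For a reduced locally affine root system $R^\times\subset V$, there is an irreducible locally finite root system $\Delta$ such that
$$V=\spa_\Q\Delta\oplus\Q\delta,\qquad R^\times=\{\mu+k\delta\mid\mu\in\Delta,\ k\in S_\mu\},$$
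and one of the following holds.
\begin{itemize}
\item[(1)] $\Delta$ is reduced, $S_\mu=\Z$ for short $\mu$, and $S_\mu=r\Z$ for long $\mu$. Here $r$ is either $1$ or the ratio of the squared root lengths.
\item[(2)] $\Delta$ has type $\mathrm{BC}$, $S_\mu=2\Z+1$ for the extra long roots $\mu=\pm2\ep_i$, and $S_\mu=\Z$ for the others. Here we put $r=2$.
\end{itemize}
\end{theorem}

Locally finite means that each finite-dimensional subspace contains finitely many roots. If $\Delta$ has type $\mathrm X$, then $\cL$ is said to have {\bf type} $\mathrm X^{(r)}$, and its {\bf rank} is that of $\Delta$. The type determines the form on $V$ up to a scalar. In finite rank, these systems are the sets of real roots of the affine Kac--Moody algebras \cite[Prop.~6.3]{K}. In infinite rank, $\Delta$ is a classical system in the usual coordinates $\ep_i$ $(i\in\fI)$, and the types are
$$\mathrm A_\fI^{(1)},\ \mathrm B_\fI^{(1)},\ \mathrm C_\fI^{(1)},\ \mathrm D_\fI^{(1)},\ \mathrm B_\fI^{(2)},\ \mathrm C_\fI^{(2)},\ \mathrm{BC}_\fI^{(2)}.$$

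The next lemma supplies a substitute for simple roots.

\begin{lemma}\label{base}
There is a linearly ordered basis $\Pi\subset R^\times$ of $V$ with the following properties, where $V_\alpha$ is the span of the predecessors of $\alpha\in\Pi$.
\begin{itemize}
\item[(i)] Every element of $R^\times$ is conjugate to an element of $\Pi$ under the group $W_\Pi$ generated by the $s_\alpha$ $(\alpha\in\Pi)$.
\item[(ii)] For $\alpha\in\Pi$ we have $\delta\notin V_\alpha$. If $\gamma\in R^\times\cap V_\alpha$ and $(\alpha,\gamma)\ge0$, then $\alpha+\gamma\notin R^\times$.
\item[(iii)] In type $\mathrm{BC}^{(2)}$, the set $\Pi$ has a last element, and it is extra long.
\end{itemize}
\end{lemma}

\begin{proof}
In finite rank, take the simple roots of the affine system, with a longest one last. Then (i), (iii) and $\delta\notin V_\alpha$ are standard. If $(\alpha,\gamma)\ge0$ and $\alpha+\gamma$ is a root, then the $\gamma$-string shows that $\alpha-\gamma$ is also a root. For $\gamma\in R^\times\cap V_\alpha$ this is impossible, since one of the two has coefficients of both signs.

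In infinite rank, fix distinct $a,b\in\fI$. Take first the roots $\ep_i-\ep_a$ $(i\ne a)$ in any order, then $\beta$ (absent in type $\mathrm A^{(1)}$), and last $\theta+\delta$, where
$$\begin{array}{c||c|c|c|c|c|c|c}
&\mathrm A^{(1)}&\mathrm B^{(1)}&\mathrm C^{(1)}&\mathrm D^{(1)}&\mathrm B^{(2)}&\mathrm C^{(2)}&\mathrm{BC}^{(2)}\\ \hline
\beta&&\ep_a&2\ep_a&\ep_a+\ep_b&\ep_a&2\ep_a&\ep_a\\
\theta&\ep_a-\ep_b&\ep_a-\ep_b&2\ep_a&\ep_a-\ep_b&\ep_a&\ep_a-\ep_b&2\ep_a
\end{array}$$
Clearly (iii) holds and $\delta\notin V_\alpha$. Each $\alpha\in\Pi$ is a longest root in the coset $\alpha+V_\alpha$. This gives (ii), because $\alpha+\gamma$ is longer than $\alpha$.

For (i), note that $W_\Pi$ contains the Weyl group of $\Delta$, which is transitive on the roots of each length. It also contains $s_{\theta+\delta}s_\theta$ and its conjugates
$$\xi\mapsto\xi+\langle\xi,\theta'\rangle\delta\qquad(\theta'\in\Delta\text{ of the same length as }\theta).$$
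Given $\mu\in\Delta$, we can achieve $\langle\mu,\theta'\rangle=1$ unless $\mu=\pm2\ep_i$ or the type is $\mathrm B^{(2)}$. In those cases we can achieve $\langle\mu,\theta'\rangle=2$. So the orbit of $\mu+k\delta$ depends only on the length of $\mu$ and, in the exceptional cases, on the parity of $k$. Each possibility allowed by Theorem~\ref{list} is represented in $\Pi$.
\end{proof}

The subalgebra generated by the $\cL_{\pm\alpha}$ $(\alpha\in\Pi)$ is stable under the corresponding $n_\alpha$. Hence (i) shows that
\begin{equation}\label{gen}
\text{the spaces $\cL_{\pm\alpha}$ $(\alpha\in\Pi)$ generate $\cK$.}
\end{equation}

\section{Locally loop algebras and maximal LALAs}\label{sec:models}

We recall the examples of \cite{MY2} in a uniform notation and verify what we need about them. Let $\fI$ be infinite. For $\fJ=2\fI$, $2\fI+1$ or $2\fI+2$, consider the symmetric form on $F^{(\fJ)}$ for which the basis consists of mutually orthogonal hyperbolic pairs and, in the odd case, one unit vector. If $s$ is its Gram matrix, then $\sigma(x)=-s^{-1}x^Ts$ is an involution of the algebra $\cA_\fJ$ of \eqref{defA}. The standard alternating form gives an involution $\sigma'$ of $\cA_{2\fI}$ in the same way. For $\fJ=2\fI+2$, let $\tau$ be conjugation by the matrix that interchanges the two vectors of the extra hyperbolic pair.

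Define a Lie algebra $\fa$, with an involution $\vartheta$ in the twisted types, by the following table. Superscripts on $\cA$ denote fixed points.
$$\begin{array}{c||c|c|c|c|c|c|c}
&\mathrm A^{(1)}&\mathrm B^{(1)}&\mathrm C^{(1)}&\mathrm D^{(1)}&\mathrm B^{(2)}&\mathrm C^{(2)}&\mathrm{BC}^{(2)}\\ \hline
\fa&\cA_\fI&\cA_{2\fI+1}^{\sigma}&\cA_{2\fI}^{\sigma'}&\cA_{2\fI}^{\sigma}&\cA_{2\fI+2}^{\sigma}&\cA_{2\fI}&\cA_{2\fI+1}\\
\vartheta&&&&&\tau&\sigma'&\sigma
\end{array}$$
Let $\fg$ be the intersection of $\fa$ with the finitary traceless matrices, let $T$ be the diagonal part of $\fa$, and put $\fh=\fg\cap T$. Then $\fa=\fg+T$ and $[\fa,\fa]=\fg$, and $\tr(xy)$ is a well-defined invariant pairing $\fa\times\fg\to F$.

For $E=\fa,\fg,T,\fh$ and $m\in\Z$, let $E^m$ be $E$ in the untwisted types, and the $(-1)^m$-eigenspace of $\vartheta$ on $E$ in the twisted types. Then $\bigoplus_m\fg^m\otimes t^m$ is a {\bf locally loop algebra}. Consider the vector spaces
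$$\cM=\Big(\bigoplus_{m\in\Z}\fa^m\otimes t^m\Big)\oplus Fc\oplus Fd,\qquad
\cK'=\Big(\bigoplus_{m\in\Z}\fg^m\otimes t^m\Big)\oplus Fc ,$$
with the pairing $\cM\times\cK'\to F$ given by
\begin{equation}\label{pairing}
(x\otimes t^m+ac+bd,\ y\otimes t^n+a'c)\longmapsto\delta_{m,-n}\tr(xy)+ba'.
\end{equation}

Decompose $\fa$ into weight spaces $\fa_\mu$ under $T^0$. Inspection of matrix units shows that $\fa_0=T$, that the other weight spaces are finite-dimensional and lie in $\fg$, and that $\fh^0$ separates the weights. Give $\fa^m_\mu\otimes t^m$ the degree $\mu+m\delta$, and give $c$ and $d$ the degree $0$. The degrees that occur form $R^\times\cup\Z\delta$, with $R^\times$ of the stated type. Thus $\cM$ and $\cK'$ are $Q$-graded.

\begin{lemma}\label{dual}
For every $\xi\in Q$, the map $\cM_\xi\to(\cK'_{-\xi})^*$ given by \eqref{pairing} is onto. Its kernel is $0$ if $\xi\ne0$, and $Fc$ if $\xi=0$.
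\end{lemma}

\begin{proof}
For $\xi\notin\Z\delta$, use the nondegeneracy of the trace form on $\fg$. The space of all diagonal matrices is the full dual of the space of finitary diagonal matrices, and $F\iota$ is the annihilator of the traceless ones. So $T\cong\fh^*$ when $\fa=\cA_\fJ$. Our involutions preserve the trace pairing, and passing to their eigenspaces gives $T^m\cong(\fh^{-m})^*$ in all types. In degree $0$, the element $d$ supplies the functional dual to $c$.
\end{proof}

Call a symmetric bilinear form $\psi$ on $\cM$ {\bf compatible} if it extends \eqref{pairing} and $\psi(\cM_\xi,\cM_\eta)=0$ for $\xi+\eta\ne0$. Such a form amounts to an arbitrary graded symmetric form on a graded complement of $\cK'$. Given $\psi$, let $c$ be central and put
\begin{align*}
[x\otimes t^m,y\otimes t^n]&=[x,y]\otimes t^{m+n}+m\,\psi(x\otimes t^m,y\otimes t^n)\,c,\\
[d,x\otimes t^m]&=m\,x\otimes t^m .
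\end{align*}
On the loop algebra $\bigoplus_m\fa^m\otimes t^m$, the form $\psi$ is invariant because $[\fa,\fa]=\fg$, and $d$ is skew because $\psi$ is graded. Hence this is the usual affinization, and it makes $\cM$ a Lie algebra $\cL^{max}_\psi$ with invariant form $\psi$. All brackets lie in $\cK'$, and the bracket on $\cM\times\cK'$ does not depend on $\psi$. For $p\in T^0$, put
$$\cL(p)=\cK'\oplus F(d+p).$$

\begin{proposition}\label{examples}
Every subalgebra $\cL$ of $\cL^{max}_\psi$ that contains some $\cL(p)$ is homogeneous. With $\cH=\cL\cap\cM_0$ and the form $\psi$, it is a LALA of the stated type, with core $\cK'$.
\end{proposition}

\begin{proof}
The subspace $\fh^0+F(d+p)$ of $\cH$ separates the elements of $Q$. This gives homogeneity and (A1). By Lemma~\ref{dual} we have $\cK'^\perp=Fc$, and $\psi(c,d+p)=1$ gives (A2). We have $t_\delta=c$, and the trace form induces a multiple of the standard form on $\Delta$. So the anisotropic roots form the stated system and $R^0=\Z\delta$. This gives (A4) and nullity $1$. It also gives (A3), since root strings are finite.

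The core lies in $\cK'$ and contains $2c=t_{\alpha+2\delta}-t_\alpha$ for $\alpha\in R^\times$. We have $\fh=\sum_{\mu\ne0}[\fa_\mu,\fa_{-\mu}]$, so $\fh^m=\sum_{\mu\neq0,\,k}[\fa^k_\mu,\fa^{m-k}_{-\mu}]$. Hence the core contains every $\fh^m\otimes t^m$ and equals $\cK'$. As in Section~\ref{sec:roots}, its centralizer is $\cK'^\perp=Fc$, so $\cL$ is tame.
\end{proof}

For a type of {\bf finite rank}, let $\cL^{max}_\psi=\cM$ be the affine Kac--Moody algebra over $F$ with real roots $R^\times$ (see \cite{K,MP}). With its standard form, it is a LALA with finite-dimensional root spaces. Its core $\cK'=[\cM,\cM]$ has codimension $1$, and $\cK'^\perp=Fc$ for $c=t_\delta$. So Lemma~\ref{dual} holds with the standard form in place of \eqref{pairing}. Compatible forms are defined as before. They are all invariant and nondegenerate, and here the bracket does not depend on $\psi$.

\begin{remark}
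Our $\psi$ corresponds to the forms $\psi_m$ and the value $\cB(d,d)$ chosen in \cite[Ex.~6.3]{MY2}. There $d$ is also taken orthogonal to the loop algebra. This makes no difference. The linear map that fixes $c$ and $d$, and sends $u$ to $u-\psi(u,d)c$ for $u$ in the loop algebra, is an automorphism. It preserves every subalgebra containing $c$, and it pulls $\psi$ back to a form with that property.
\end{remark}

\section{The center of the core}\label{sec:center}

\begin{proposition}\label{center}
In every LALA, $\cK^\perp=Fc$.
\end{proposition}

\begin{proof}
The space $\cK^\perp$ is graded and contains no $\cL_\alpha$ with $\alpha\in R^\times$. Fix $m\ne0$ and put $X=\cL_{m\delta}$. By Lemma~\ref{lattice}, it suffices to show that every $z\in X\cap\cK^\perp$ is zero.

For $\alpha\in R^\times$, the space $X$ is the zero weight space of the $\sll_2$-module $\bigoplus_k\cL_{m\delta+k\alpha}$. Separating the nontrivial summands from the trivial ones gives
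$$X=U_\alpha\oplus C_\alpha,\qquad U_\alpha=[\cL_\alpha,\cL_{m\delta-\alpha}],\quad C_\alpha=\{x\in X\mid[x,\cL_\alpha]=0\},$$
with $U_{-\alpha}=U_\alpha$ and $C_{-\alpha}=C_\alpha$. By \eqref{tame}, $z$ lies in $\cK$ and in every $C_\alpha$. By \eqref{gen}, we have $\cK=[\cK,\cK]=\sum_{\alpha\in\pm\Pi}[\cL_\alpha,\cK]$. Hence
$$z\in\sum_{\alpha\in\Gamma}U_\alpha$$
for a finite set $\Gamma\subset\Pi$, and we may assume that $U_\alpha\ne0$ for $\alpha\in\Gamma$. Put $V'=\spa_\Q\Gamma$ and $\Sigma=R^\times\cap V'$. The set $\Sigma$ is stable under its reflections, and it is finite modulo $\Z m\delta$ because $\Delta$ is locally finite.

\smallskip
\emph{Case 1: the type is not $\mathrm{BC}^{(2)}$, or $m$ is even.} Then $m\delta+2\alpha$ is never a root, so the nontrivial summands above have dimension $3$. Therefore $n_\alpha$ acts on $X$ as the map $r_\alpha$ that is $-1$ on $U_\alpha$ and $1$ on $C_\alpha$. Since $n_\beta$ is an automorphism, $r_\beta r_\alpha r_\beta=r_{s_\beta\alpha}$.

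Suppose that $r_\alpha\neq1$. Then $U_{-\alpha}\ne0$, so $\beta=\alpha+m\delta$ is a root. The definition of $U_\beta$ and the invariance of $\cB$ give
$$U_\beta=[\cL_\beta,\cL_{-\alpha}]=U_{-\alpha},\qquad C_{-\beta}=X\cap[\cL_{-\beta},\cL_\alpha]^\perp=C_\alpha .$$
Thus $r_{\alpha+m\delta}=r_\alpha$. Iterating this for $\alpha$ and for $-\alpha$ gives $r_{\alpha+km\delta}=r_\alpha$ for all $k\in\Z$.

It follows that $\{r_\alpha\mid\alpha\in\Sigma\}$ is a finite set, closed under conjugation by its members. A shortest word in these elements has no repeated letter, because $r\,r_1\cdots r_k\,r=(rr_1r)\cdots(rr_kr)$. So they generate a finite group $G$. The operator $\pi=\sum_{g\in G}g$ satisfies $\pi r_\alpha=\pi$, and hence kills $U_\alpha$, for $\alpha\in\Sigma$. Since $G$ fixes $z$, we obtain $|G|z=\pi z=0$.

\smallskip
\emph{Case 2: the type is $\mathrm{BC}^{(2)}$ and $m$ is odd.} If $\alpha$ is extra long, then $m\delta-\alpha$ is not a root and $U_\alpha=0$. So $\Gamma$ omits the last element of $\Pi$. By Lemma~\ref{base}(ii), $V'$ is positive definite. Put
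$$\fs=\sum_{\alpha\in\Sigma}(Ft_\alpha+\cL_\alpha),\qquad
Y=\sum_{\alpha\in\Sigma}U_\alpha+\sum_{0\ne\gamma\in V'}\cL_{m\delta+\gamma}.$$
Then $\fs$ is a subalgebra and $Y$ is an $\fs$-module. Both are finite-dimensional, since $V'$ embeds in $V/\Q\delta$ and $\Delta$ is locally finite. By definiteness, every nonzero ideal of $\fs$ contains some $\cL_\alpha$, and hence a copy of $\sll_2$. So $\fs$ is semisimple. Also $Y=[\fs,Y]$, by the definition of $U_\alpha$ and because $t_\gamma$ acts on $\cL_{m\delta+\gamma}$ as $(\gamma,\gamma)\ne0$. By Weyl's complete reducibility theorem, $Y$ has no nonzero invariant vector. Hence $z=0$.
\end{proof}

\section{Classification of the cores}\label{sec:cores}

We isolate the usual argument for triangular decompositions (compare \cite[Thm~1.2]{K}).

\begin{lemma}\label{tri}
In any Lie algebra, let $\fd$ be a subalgebra and let $A^\pm$ be $\fd$-stable subspaces with $[A^+,A^-]\subset A^-+\fd+A^+$. Let $N^\pm$ be the subalgebra generated by $A^\pm$. Then $N^-+\fd+N^+$ is a subalgebra.
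\end{lemma}

\begin{proof}
The space $A^-+\fd+N^+$ is stable under $\ad A^+$, hence under $\ad N^+$. It therefore contains $[A^-,N^+]$. So $N^-+\fd+N^+$ is stable under $\ad A^-$, hence under $\ad N^-$. By symmetry it is stable under $\ad N^+$, and it is clearly stable under $\ad\fd$.
\end{proof}

Let $(\cL,\cH,\cB)$ and $(\cL',\cH',\cB')$ be LALAs of the same type, with cores $\cK$ and $\cK'$. After rescaling $\cB$, we identify their root systems by an isometry. Both algebras are then graded by $Q$.

\begin{theorem}\label{cores}
There is a $Q$-graded isometric isomorphism $\varphi:\cK\to\cK'$ with $\varphi(t_\xi)=t'_\xi$ for all $\xi\in V$.
\end{theorem}

\begin{proof}
We work in the $Q$-graded Lie algebra $\cK\oplus\cK'$. Let $\fd$ be the $F$-span of the elements $(t_\xi,t'_\xi)$. By Lemma~\ref{lattice}, it is the graph of an isometry $\cK_0\to\cK'_0$. It acts by scalars on each homogeneous component. For $\alpha\in\Pi$, choose
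$$e_{\pm\alpha}=(x_{\pm\alpha},x'_{\pm\alpha})\in\cL_{\pm\alpha}\oplus\cL'_{\pm\alpha}
\quad\text{with}\quad\cB(x_\alpha,x_{-\alpha})=\cB'(x'_\alpha,x'_{-\alpha})=1 .$$
Then $[e_\alpha,e_{-\alpha}]\in\fd$. For $\Gamma\subset\Pi$, let $D(\Gamma)$ be the subalgebra generated by $\fd$ and the $e_{\pm\alpha}$ with $\alpha\in\Gamma$. We claim that
\begin{equation}\label{zero}
D(\Gamma)_0=\fd .
\end{equation}

It suffices to treat finite $\Gamma$, which we do by induction, starting from the empty set. Let $\alpha$ be the last element of $\Gamma$, and put $E=D(\Gamma\setminus\{\alpha\})$. Order the space $\spa_\Q(\Gamma\setminus\{\alpha\})$ lexicographically by a separating list of linear functionals that begins with $-(\alpha,\cdot)$. By induction $E=E^-\oplus\fd\oplus E^+$, where $E^-$ and $E^+$ collect the negative and positive degrees.

A degree $\gamma$ of $E^-$ lies in $R^\times\cap V_\alpha$ and satisfies $(\alpha,\gamma)\ge0$. So $\alpha+\gamma$ is anisotropic, and by Lemma~\ref{base}(ii) it is not a root. Hence $[e_\alpha,E^-]=0$, and likewise $[e_{-\alpha},E^+]=0$. Lemma~\ref{tri} now applies to $A^\pm=E^\pm+Fe_{\pm\alpha}$ and gives $D(\Gamma)=N^-+\fd+N^+$. The degrees of $N^\pm$ have the form $\pm(k\alpha+\gamma)$, where $k\ge0$ and $\gamma\ge0$ are not both zero. They are nonzero because $\alpha\notin V_\alpha$. This proves \eqref{zero}.

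Put $D=D(\Pi)$. By \eqref{gen}, it projects onto $\cK$ and onto $\cK'$. If $(x,x')\in D_\xi$ and $(y,y')\in D_{-\xi}$ with $\xi\neq0$, then \eqref{basic} and \eqref{zero} give
$$\big(\cB(x,y)t_\xi,\ \cB'(x',y')t'_\xi\big)\in\fd,\qquad\text{so}\qquad\cB(x,y)=\cB'(x',y').$$
The last equality also holds on $D_0=\fd$, and hence on all of $D$. In particular, if $(x,0)\in D$, then $x\in\cK^\perp=Fc$ by Proposition~\ref{center}. Then $(x,0)\in D_0=\fd$, which forces $x=0$. The same applies to $(0,x')$. Thus $D$ is the graph of the required isomorphism.
\end{proof}

\section{Classification of the LALAs}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{main}]
The listed algebras are LALAs by Section~\ref{sec:models}. Conversely, let $\cL$ be a LALA, and take $\cM\supset\cK'$ of the same type. The bracket and form on $\cK'$, and the elements $t'_\xi$, are the same for all compatible forms. After rescaling $\cB$, Theorem~\ref{cores} gives $\varphi:\cK\to\cK'$.

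Choose a graded complement $N$ of $\cK$ in $\cL$. By Lemma~\ref{dual}, applied to a homogeneous basis of $N$, we can extend $\varphi$ to a graded linear map $\Phi:\cL\to\cM$ such that
$$\text{$\Phi x$ pairs with $\varphi k$ to give $\cB(x,k)$}\qquad(x\in\cL,\ k\in\cK).$$
The kernel of $\Phi$ lies in $\cK^\perp\subset\cK$, so it is zero. Write $\cM=\cK'\oplus\Phi(N)\oplus N'$ with $N'$ graded. Let $\psi$ be the compatible form that is transported from $\cB$ on $\Phi(N)$ and makes $N'$ orthogonal to $\Phi(N)\oplus N'$. Then $\Phi:\cL\to\cL^{max}_\psi$ preserves the forms.

We check that $\Phi[x,y]=[\Phi x,\Phi y]$ for $x\in\cL_\xi$ and $y\in\cL_\eta$. If $\xi+\eta=0$, both sides equal $\cB(x,y)t'_\xi$ by \eqref{basic}. Otherwise, by Lemma~\ref{dual}, it suffices to pair both sides with $\Phi k$ for $k\in\cK$. Invariance gives
\begin{align*}
\psi(\Phi[x,y],\Phi k)&=\cB(x,[y,k])=\psi(\Phi x,\Phi[y,k]),\\
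\psi([\Phi x,\Phi y],\Phi k)&=\psi(\Phi x,[\Phi y,\Phi k]).
\end{align*}
If $y\in\cK$, the right sides agree because $\varphi$ is a homomorphism. Hence $\Phi$ preserves every bracket with one entry in $\cK$. But then the right sides agree for every $y$, so $\Phi$ preserves all brackets.

Thus $\cL$ is isomorphic to the homogeneous subalgebra $\Phi(\cL)$ of $\cL^{max}_\psi$, which contains $\cK'$, and $\Phi(\cH)=\Phi(\cL)\cap\cM_0$. Choose $h\in\cH$ with $\delta(h)=1$. Then $\psi(\Phi h,c)=1$, so $\Phi h\notin\cK'$. In finite rank, this gives $\Phi(\cL)=\cM$. In infinite rank, it gives $\Phi h\in d+p+Fc$ for some $p\in T^0$, and hence $\cL(p)\subset\Phi(\cL)$.
\end{proof}

\end{document}
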